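# A short proof of Yu's theorem on random interlacements and random walk reflected off of infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu proved that on a transient network, the random walk reflected off of infinity is equivalent to random interlacements if and only if every harmonic function of finite energy is constant. We give a short, elementary proof. Both directions follow from one formula, obtained by telescoping, for the law of the point at which the reflected walk enters a finite set after reaching infinity.

## 1. The theorem, and what is new

Let $(V,E,c)$ be a connected, locally finite graph with positive conductances, and let $\pi(x)=\sum_y c(x,y)$. Assume that the random walk $(S_n)$ with transition probabilities $c(x,y)/\pi(x)$ is transient. Put
$$
\Delta f(x)=\sum_{y}c(x,y)\big(f(x)-f(y)\big),\qquad 
\mathcal E(f,g)=\sum_{\{x,y\}\in E}c(x,y)\big(f(x)-f(y)\big)\big(g(x)-g(y)\big).
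$$
The *energy* of $f$ is $\mathcal E(f)=\mathcal E(f,f)$. Let $\mathbf{HD}$ be the space of finite-energy functions with $\Delta f=0$.

Given jump rates $m:V\to(0,\infty)$, we compare two continuous-time processes on $V\cup\{\infty\}$, both defined in Section 2. The first is the random walk reflected off of infinity $X$ of Gwynne and Sung [GS], with law $\mathbb P_x$ when started at $x$. The second is the process $Z$ that runs through the trajectories of the random interlacement [S, T] in the order of their labels. Let $\tau_\infty$ be the first time at which $X$ equals $\infty$, and set
$$Y_t=X_{\tau_\infty+t},\qquad t\ge0 .$$

**Theorem (Yu [Y]).** *Fix any $m$ for which both processes are defined. The following are equivalent.*

- **(A)** *Every function in $\mathbf{HD}$ is constant.*
- **(B)** *For every $x\in V$, the law of $Y$ under $\mathbb P_x$ is the law of $Z$.*
- **(C)** *The free and wired spanning forests, FSF and WSF, have the same law.*

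**Previous results.** The equivalence (A)⇔(C) is due to Benjamini, Lyons, Peres and Schramm [BLPS]. Gwynne and Sung predicted that their walk is equivalent to interlacements when the boundary at infinity is trivial. Yu found the exact condition and proved (A)⇒(B)⇒(C). To my knowledge, that is the only proof in the literature. Related work on one-point extensions of Markov processes includes [CF, EK]; it is not used here.

**What is new.** The contribution is a simpler proof of the full theorem. Its main step, Lemma 1, computes the entrance law of $Y$ into a finite set on every transient network, without assuming (A). It therefore gives both directions of (A)⇔(B).

| Step | In [Y] | Here |
|---|---|---|
| Necessity of (A) | The Aldous–Broder theorems for the FSF [GS] and the WSF [H], then (C)⇒(A) | One line of orthogonality |
| Entrance law | Free and wired currents, almost sure convergence of finite-energy functions along the walk [LP, Theorem 9.11], and martingale convergence | A telescoping sum |
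| Independence of excursions | Strong Markov properties for the interlacement point process, for $Z$, and for $X$ at $\tau_\infty$ | The Markov property of $X$ at vertices |
| Passage to the limit | A metric on paths, an absolute continuity argument, and the Prokhorov distance | Pointwise convergence of traces |

The proof of (A)⇔(B) uses only the defining properties of the two processes. I keep two ideas from [Y]: comparing the processes through their excursions from a finite set, and identifying a constant by pairing with the equilibrium measure. Approximating a chain by its traces on finite sets is classical; see [F].

As a by-product, Section 5 gives an exact identity between the failure of (B) and the failure of (C).

## 2. Definitions and standard facts

Throughout, $K\subset V$ is finite and nonempty, and $\langle f,g\rangle=\sum_x f(x)g(x)$. Summation by parts gives
$$
\mathcal E(f,g)=\langle\Delta f,g\rangle\qquad\text{if $g$ has finite support.}\tag{1}
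$$

### Energy minimizers

For $f:V\to\mathbb R$, let $h=h_K^f$ be the unique function of least energy that agrees with $f$ on $K$. It exists by orthogonal projection [GS, §1.2]. Minimality says that $\mathcal E(h,g)=0$ for every finite-energy $g$ that vanishes on $K$. Taking in turn $g=1_x$ with $x\notin K$, then $g=1-1_K$, then $g=f-h$, we get
$$
\Delta h=0\text{ off }K,\qquad \langle\Delta h,1\rangle=0,\qquad \mathcal E(h)=\mathcal E(h,f)\ \text{ if }\mathcal E(f)<\infty.\tag{2}
$$

### The Green operator

For finitely supported $\rho$, let
$$
G\rho(x)=\mathbb E_x\sum_{n\ge0}\frac{\rho(S_n)}{\pi(S_n)} .
$$
The equilibrium measure of $K$ is $e_K(y)=1_K(y)\,\pi(y)\,\mathbb P_y(S_n\notin K\text{ for all }n\ge1)$. Its total mass is $\operatorname{cap}(K)$, and $\bar e_K=e_K/\operatorname{cap}(K)$. We need three textbook facts, for finitely supported $\rho,\rho'$.

- **(G1)** $\Delta G\rho=\rho$ and $\langle G\rho,\rho'\rangle=\langle\rho,G\rho'\rangle$.
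- **(G2)** $Ge_K=1$ on $K$.
- **(G3)** $G\rho$ has finite energy, and $\mathcal E(G\rho,f)=0$ for all $f\in\mathbf{HD}$.

Fact (G1) follows by conditioning on the first step and by reversibility. Fact (G2) is the decomposition according to the last visit to $K$.

For (G3), take $\rho=1_y$ by linearity. For finite $L\ni y$, define $g_L$ like $G1_y$, but with the walk killed outside $L$. Then $g_L$ vanishes off $L$, $\Delta g_L=1_y$ on $L$, and $g_L\uparrow G1_y$ as $L\uparrow V$. For $L\subset M$, (1) gives $\mathcal E(g_M-g_L)=g_M(y)-g_L(y)$. Fatou's lemma then gives $\mathcal E(G1_y-g_L)\to0$. Each $g_L$ has finite energy and is orthogonal to $\mathbf{HD}$ by (1), so the same holds for $G1_y$.

### The reflected walk

Gwynne and Sung define $X$ by a list of properties and construct it for all sufficiently large $m$ [GS, §1.3]. We use the following ones.

- **(X1)** For each $t>0$, almost surely $X$ is constant and $V$-valued near $t$. Almost surely, whenever $X_t\in V$, the path is constant on some interval $[t,t+\varepsilon]$.
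- **(X2)** Started at $x$, the process waits an exponential time of rate $m(x)$. Independently of this time, it then jumps to $y$ with probability $c(x,y)/\pi(x)$.
- **(X3)** For $t\geq 0$ and $v\in V$, on the event $\{X_t=v\}$ the conditional law of $X_{t+\cdot}$ given the past is $\mathbb P_v$.
- **(X4)** Almost surely there is a first time $\tau_K$ at which $X$ is in $K$, and $\mathbb E_xf(X_{\tau_K})=h_K^f(x)$.

Property (X3) extends to stopping times $\tau$, on the event $\{\tau<\infty,\ X_\tau=v\}$. This is also in [GS], and the usual argument proves it. Round $\tau$ up to the next multiple $\tau_n$ of $2^{-n}$ and apply (X3) at $\tau_n$. By (X1), $X_{\tau_n}=v$ for large $n$. For $s>2^{-n}$, the probability that $X_{\tau_n}=v$ and $X_{\tau_n+s}\ne X_{\tau+s}$ is at most $\mathbb P_v(X\text{ is not constant on }[s-2^{-n},s])$. This tends to $0$, so the finite-dimensional distributions pass to the limit. Below, "the Markov property" means this extension.

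Let $0=J_0<J_1<\cdots$ be the successive jump times, and let $\zeta=\lim_n J_n$. By (X2) and the Markov property, $S_n=X_{J_n}$ is the random walk. The initial piece
$$W=(X_t)_{0\le t<\zeta}$$
is this walk with conditionally independent exponential holding times of rates $m(S_n)$.

### The interlacement process

A *trajectory* is a doubly infinite path, modulo time shift, that visits each vertex finitely often. The random interlacement is a Poisson process of trajectories with labels in $(0,\infty)$. The definition of its intensity measure [T, Theorem 2.1] gives the one property we use.

- **(I)** The labels of the trajectories that meet $K$ form a Poisson process of rate $\operatorname{cap}(K)$. Listed by increasing label and watched from their first visit to $K$, these trajectories are independent random walks with initial law $\bar e_K$.

Order all visits to vertices, first by the label of their trajectory and then along the trajectory. Give each visit $\alpha$ a conditionally independent exponential length $\ell_\alpha$ of rate $m(v_\alpha)$, where $v_\alpha$ is the vertex visited. Let $s_\alpha=\sum_{\beta<\alpha}\ell_\beta$. As in [Y], set
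$$Z_t=v_\alpha\ \text{ for } t\in[s_\alpha,s_\alpha+\ell_\alpha),\qquad Z_t=\infty\ \text{ at all other times.}$$
The process is defined when all the $s_\alpha$ are almost surely finite. For example, $\sum_v\pi(v)/m(v)<\infty$ suffices: by (I) with $K=\{v\}$, the trajectories with label at most $r$ visit $v$ on average $r\pi(v)$ times.

## 3. The entrance formula

Let $T_K=\inf\{t\ge\zeta:X_t\in K\}$.

**Lemma 1.** *Almost surely $\tau_\infty=\zeta\le T_K<\infty$ and $X_{T_K}\in K$. For every $f:V\to\mathbb R$, the function $u(x)=\mathbb E_xf(X_{T_K})$ satisfies*
$$
\boxed{\,u=h-G\Delta h,\qquad\text{where } h=h_K^f.\,}\tag{3}
$$

*Proof.* Let $R_n$ be the first time at or after $J_n$ at which $X$ is in $K$. By the Markov property at $J_n$ and (X4), $R_n$ is finite and
$$
\mathbb E_xf(X_{R_n})=\mathbb E_xh(S_n)=h(x)-\mathbb E_x\sum_{k<n}\frac{\Delta h(S_k)}{\pi(S_k)} .\tag{4}
$$
The second equality is a telescoping sum. By transience, $S$ eventually leaves $K$ for good, so $R_n=T_K$ for all large $n$. Hence $\zeta\le T_K<\infty$ and $X_{T_K}\in K$. Since $\Delta h$ is supported in $K$, dominated convergence in (4) gives (3).

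It remains to check that $X_\zeta=\infty$. Fix $v\in V$, let $K$ consist of $v$ and its neighbours, and take $f=1_v$. Then $h=1_v$, because $1_v$ has no energy on the edges not contained in $K$. By (4),
$$\mathbb P_x(X_\zeta=v)\le u(x)=\lim_n\mathbb P_x(S_n=v)=0.\qquad\square$$

In classical language, (3) says that $u$ is the harmonic part in the Royden decomposition of $h$.

## 4. Proof of the theorem

### (B) implies (A)

Let $f\in\mathbf{HD}$, fix $K$, and let $h$ and $u$ be as in Lemma 1. The vertex $X_{T_K}$ is the first vertex of $K$ visited by $Y$. By (X1), it can be read from the values of $Y$ at rational times. Under (B), the law of $Y$ does not depend on the starting point, so $u$ is constant. By (2), (3) and (G3), in that order,
$$
\mathcal E(h)=\mathcal E(h,f)=\mathcal E(G\Delta h,f)=0 .
$$
Thus $h$ is constant, so $f$ is constant on $K$. Since $K$ is arbitrary, $f$ is constant. $\square$

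### (A) implies (B)

The *trace* on $K$ of a path $\omega$ is obtained by deleting the time spent outside $K$:
$$
\omega^K_t=\omega_{\theta_K(t)},\qquad \theta_K(t)=\inf\Big\{s:\int_0^s1\{\omega_r\in K\}\,dr>t\Big\}.
$$
We first note that both processes can be recovered from their traces.

**Lemma 2.** *Let $\omega$ be $Y$ or $Z$. Almost surely the traces are defined at all times, and for all $t\ge0$ and $v\in V$,*
$$1\{\omega^K_t=v\}\to1\{\omega_t=v\}\qquad\text{as }K\uparrow V.$$

*Proof.* For both $X$ and $Z$, the successive stays at $v$ form an infinite sequence of intervals $[a_i,b_i)$ with independent exponential lengths of rate $m(v)$. For $X$, this follows from (X2), (X4) and the Markov property. For $Z$, it follows from (I) with $K=\{v\}$. The lengths have infinite sum, so $a_i\to\infty$. Hence $t\mapsto1\{\omega_t=v\}$ is right-continuous and has infinite integral. In particular $\theta_K(t)<\infty$.

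Next, $\omega$ spends zero Lebesgue time at $\infty$. For $X$, and hence for $Y$, this follows from (X1) and Fubini's theorem. For $Z$, the intervals of the visits preceding $\alpha$ are disjoint subsets of $[0,s_\alpha)$ of total length $s_\alpha$, and the $s_\alpha$ are unbounded by the first paragraph.

Therefore $\int_0^s1\{\omega_r\in K\}\,dr\uparrow s$ as $K\uparrow V$, and so $\theta_K(t)\downarrow t$. Right-continuity finishes the proof. $\square$

Now assume (A) and fix $K$.

**Step 1: the entrance law is $\bar e_K$.** Take any $f$. By (G1) and (G3), the function $u=h-G\Delta h$ lies in $\mathbf{HD}$, so it is a constant. Pair it with $e_K$ and use (G1), (G2) and (2):
$$
u\cdot\operatorname{cap}(K)=\langle h,e_K\rangle-\langle\Delta h,Ge_K\rangle=\langle f,e_K\rangle-\langle\Delta h,1\rangle=\langle f,e_K\rangle .
$$
Since $f$ is arbitrary, $X_{T_K}$ has law $\bar e_K$ under every $\mathbb P_x$.

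**Step 2: the excursions from $K$ are independent.** By Step 1 and the Markov property at $J_n$, the conditional law of $X_{T_K}$ given $(S_k,J_k)_{k\le n}$ is still $\bar e_K$. This holds for every $n$, so $X_{T_K}$ is independent of the whole initial piece $W$. The Markov property at $T_K$ now shows that, for any initial distribution on $V$,
$$
X_{T_K+\cdot}\ \text{ is independent of $W$ and has law }\mathbb P_{\bar e_K}=\textstyle\sum_y\bar e_K(y)\mathbb P_y.\tag{5}
$$
Set $T^1=T_K$. Let $\zeta^i$ be the first time after $T^i$ at which $X=\infty$, and let $T^{i+1}$ be the first time after $\zeta^i$ at which $X$ is in $K$. Applying (5) repeatedly, the pieces
$$(X_{T^i+t})_{0\le t<\zeta^i-T^i},\qquad i\ge1,$$
are independent, each with the law of $W$ under $\mathbb P_{\bar e_K}$. Their durations are positive and i.i.d., so $T^i\to\infty$. Hence these pieces contain all the visits of $Y$ to $K$.

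**Step 3: comparison with $Z$.** List the interlacement trajectories that meet $K$ by increasing label. Watch each from its first visit to $K$, with its holding times. By (I), this sequence has the same law as the sequence of pieces in Step 2, and it contains all the visits of $Z$ to $K$.

In both cases the trace on $K$ is obtained by deleting from each piece the time spent outside $K$ and concatenating the results. So $Y^K$ and $Z^K$ have the same law. By Lemma 2 and bounded convergence,
$$
\mathbb P_x(Y_{t_1}=v_1,\dots,Y_{t_k}=v_k)=\mathbb P(Z_{t_1}=v_1,\dots,Z_{t_k}=v_k)
$$
for all times $t_j\ge0$ and vertices $v_j\in V$. These probabilities determine the law of a $(V\cup\{\infty\})$-valued process, so (B) holds. $\square$

### (A) is equivalent to (C)

This is the classical result [BLPS, Theorem 7.3], also [LP, Proposition 10.14], which [Y] quotes as well. For completeness, here is the standard deduction from the transfer current theorem.

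Orient each edge and let $\nabla f(x,y)=\sqrt{c(x,y)}\,(f(x)-f(y))$. In $\ell^2(E)$, let $\Pi_F$ be the orthogonal projection onto $\{\nabla f:\mathcal E(f)<\infty\}$. Let $\Pi_W$ be the orthogonal projection onto the closure of $\{\nabla f: f\text{ has finite support}\}$. The transfer current theorem ([BP]; for forests, [BLPS] or [LP, Theorem 10.15]) states that for every finite $B\subset E$,
$$
\mathbb P(B\subset\mathrm{FSF})=\det\big(\Pi_F(e,e')\big)_{e,e'\in B},\qquad 
\mathbb P(B\subset\mathrm{WSF})=\det\big(\Pi_W(e,e')\big)_{e,e'\in B}.
$$
By (1), $\Pi=\Pi_F-\Pi_W$ is the orthogonal projection onto $\nabla\mathbf{HD}$. If (A) holds, then $\Pi=0$, which gives (C). If (C) holds, then $\|\Pi1_e\|^2=\Pi(e,e)=0$ for every edge $e$. So $\Pi=0$, which gives (A). This completes the proof of the theorem. $\square$

## 5. A by-product

Formula (3) also shows that the walk's memory of its starting point after reaching infinity equals the relative gap between the two forests.

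**Proposition 3.** *For every edge $e=\{a,b\}$, with $K=\{a,b\}$,*
$$
\mathbb P_a(X_{T_K}=a)-\mathbb P_b(X_{T_K}=a)=1-\frac{\mathbb P(e\in\mathrm{WSF})}{\mathbb P(e\in\mathrm{FSF})}.
$$

*Proof.* Take $f=1_a$ in Lemma 1, so that the left side is $u(a)-u(b)$. By (2), $\Delta h=\kappa(1_a-1_b)$ for some $\kappa$. For every $g$ of finite energy, minimality and (1) give
$$\mathcal E(h,g)=\mathcal E(h,g1_K)=\kappa\,(g(a)-g(b)).$$
Taking $g=h$ gives $\kappa=\mathcal E(h)>0$. The display then says that $\nabla h$ is a nonzero multiple of $\Pi_F1_e$. By (3), (G1) and (G3), $\nabla u=\Pi\nabla h$. Taking $g=u$,
$$
u(a)-u(b)=\frac{\mathcal E(h,u)}{\mathcal E(h)}=\frac{\Pi(e,e)}{\Pi_F(e,e)}=1-\frac{\Pi_W(e,e)}{\Pi_F(e,e)} .
$$
The transfer current theorem with $B=\{e\}$ finishes the proof. $\square$
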